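\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Torus knots, cyclic branched covers and the stable four-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we study the smooth stable four-genus of linear combinations of torus knots. Using equivariant Seiberg--Witten--Floer cohomology, we show that for each prime $p$ a combination of the signature and the $d$-invariant of the $p$-fold branched cover gives an additive genus bound for these knots. We give three applications. First, we prove that the stable four-genus of a linear combination of the torus knots $T_{2,q}$ is not determined by the Levine--Tristram signatures, and is not even bounded by any constant multiple of the signature bound. Second, we show that the four-genus of any linear combination of torus knots is at least three quarters of the absolute value of its average signature, which is the best possible constant. Finally, we show that signatures and the Upsilon invariant together fail to determine the stable four-genus already on the span of two torus knots, and we compute the four-genus exactly in an infinite family where both bounds fail.
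\end{abstract}

\maketitle

\section{Introduction}

In \cite{liv}, Livingston introduced the stable four-genus of a knot $K \subset S^3$,
\[
g_{st}(K) = \lim_{n \to \infty} \frac{g_4(nK)}{n},
\]
where $g_4$ is the smooth slice genus and $nK$ is the connected sum of $n$ copies of $K$. It defines a seminorm on the rationalised concordance group. The basic test case is the subspace spanned by the torus knots $T_{a,b}$. Since the genus of a single torus knot is known, the problem is to understand how much cancellation occurs between positive and negative summands. We write $-K$ for the concordance inverse of $K$.

The standard lower bounds come from the Levine--Tristram signatures $\sigma_K(\omega)$ and from the Upsilon invariant $\Upsilon_K(t)$ of Ozsv\'ath--Stipsicz--Szab\'o \cite{oss}. Set
\[
B(K) = \max\left\{ \; \sup_\omega \frac{|\sigma_K(\omega)|}{2} , \; \sup_{0 < t \le 1} \frac{|\Upsilon_K(t)|}{t} \; \right\},
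\]
where $\omega$ runs over the unit complex numbers which are not roots of the Alexander polynomial. Both invariants are additive, so $B(K) \le g_{st}(K)$.

Livingston used signatures to study the unit ball of $g_{st}$ on subspaces spanned by two-stranded torus knots \cite{liv}. Livingston and Van Cott determined the genus on many subspaces spanned by two torus knots, using signatures, Upsilon, or the two together \cite{lvc}. Knot Floer homology also underlies the results on cobordisms between torus knots in \cite{bcg,fk,fp}. To our knowledge, it has remained open whether $g_{st} = B$ on the span of the torus knots, and in particular whether signatures determine $g_{st}$ on the span of the $T_{2,q}$. We show that the answer to both questions is no.

\subsection{Two-stranded torus knots}

For $k \ge 0$, let
\[
J_k = T_{2,14k+3} \, \# \, T_{2,14k+11} \, \# \, -T_{2,14k+1} \, \# \, -T_{2,14k+13},
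\]
and for $n \ge 1$, let
\[
K_n = \mathop{\#}_{k=0}^{n-1} \frac{n!}{k+1} \, J_k, \qquad H_n = 1 + \frac{1}{2} + \cdots + \frac{1}{n}.
\]
Our main result is the following:

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $n \ge 1$ we have
\[
B(K_n) \le C \, n! \qquad \text{and} \qquad \frac{1}{3} \, n! \, H_n \le g_{st}(K_n) \le n! \, H_n.
\]
In particular, there is no constant $A$ such that $g_{st}(K) \le A \cdot B(K)$ for all linear combinations $K$ of two-stranded torus knots.
\end{theorem}

The equality $g_{st} = B$ already fails for a sum of five torus knots.

\begin{theorem}\label{thm:five}
Let $J = T_{2,19} \, \# \, T_{2,39} \, \# \, -T_{2,13} \, \# \, -T_{2,15} \, \# \, -T_{2,29}$. Then $B(J) = 1$, whereas $g_{st}(J) \ge 4/3$ and $g_4(J) = 2$.
\end{theorem}

All of these knots are alternating. For an alternating knot $\Upsilon_K(t) = t\sigma_K(-1)/2$ on $[0,1]$ \cite{oss}, so here $B$ is just the signature bound. Slice-torus invariants give nothing further, since on the span of the $T_{2,q}$ they all equal $-\sigma_K(-1)/2$. For knots which are not sums of torus knots, it was shown in \cite{liv} that Casson--Gordon invariants can improve on the signature bound for $g_{st}$. Our method is a smooth one, and we make no claim about the locally flat genus.

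\subsection{A genus bound from cyclic branched covers}

Let $p$ be a prime and let $\Sigma_p(K)$ be the $p$-fold cyclic cover of $S^3$ branched over $K$. It has a unique spin structure $\mathfrak{s}_0$ which is invariant under the covering action. The Ozsv\'ath--Szab\'o correction term $d(\Sigma_p(K), \mathfrak{s}_0)$ was studied as a concordance invariant by Manolescu--Owens \cite{mo} and Jabuka \cite{jab}. Set $\sigma^{(p)}(K) = \sum_{j=1}^{p-1} \sigma_K(e^{2\pi i j/p})$ and define
\begin{equation}\label{equ:r}
r^{(p)}(K) = -\frac{1}{p-1}\left( \frac{3}{4} \sigma^{(p)}(K) + d( \Sigma_p(K) , \mathfrak{s}_0 ) \right).
\end{equation}
This invariant is additive under connected sum. It is not a genus bound for knots in general. For instance, $r^{(2)}$ is unbounded on Whitehead doubles \cite{mo}, which have genus at most one. For torus knots, however, we have:

\begin{theorem}\label{thm:bound}
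Let $p$ be a prime and let $K, L$ be connected sums of positive torus knots. Suppose that $p$ does not divide $ab$ for any summand $T_{a,b}$ of $L$. Then
\[
g_4( K \# -L ) \ge g_{st}( K \# -L ) \ge r^{(p)}(K) - r^{(p)}(L).
\]
\end{theorem}

The proof uses the equivariant Seiberg--Witten--Floer cohomology of Baraglia and Hekmati \cite{bh1}, together with their observation in \cite{bh2} that the zeroth equivariant delta invariant of a reversed Brieskorn sphere equals the ordinary one. The closest earlier results are in \cite{bar} and \cite{bh2}. In \cite{bar}, Baraglia defined slice genus bounds $\theta^{(p)}$ and estimated them in terms of $\frac{3}{4}\sigma^{(p)}$ and the lowest degree in the Floer homology of the cover. This corresponds to the case of Theorem \ref{thm:bound} in which $L$ is the unknot. In \cite{bh2}, the invariants $\theta^{(p)}$ were computed for a single torus knot. What we need in addition is a bound which remains additive when summands of both signs are present.

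Theorems \ref{thm:main} and \ref{thm:five} are proved using $p = 7$. The signature function of $T_{2,q}$ is a linear function of $q$ plus a periodic term which is essentially odd in $q$. The correction term $d(\Sigma(2,7,q))$ is periodic in $q$ as well, but its even part is not constant. The knots $J_k$ are chosen to pick out this even part.

Large primes give the following closed formula.

\begin{corollary}\label{cor:avg}
Let $K = n_1 T_{a_1,b_1} \# \cdots \# n_m T_{a_m,b_m}$, where $n_1, \dots , n_m \in \mathbb{Z}$ and $a_i, b_i > 1$ are coprime. Then
\[
g_{st}(K) \ge \left| \sum_{i=1}^m n_i \frac{(a_i^2-1)(b_i^2-1)}{4a_ib_i} \right| = \frac{3}{4} \left| \int_0^1 \sigma_K( e^{2\pi i \alpha} ) \, d\alpha \right|.
\]
\end{corollary}
\begin{proof}
By Dirichlet's theorem there is a prime $p$ which is congruent to $1$ modulo every $a_ib_i$. Let $T_{a,b}$ be one of the summands and write $p = kab+1$. Then $\Sigma_p(T_{a,b}) = \Sigma(a,b,kab+1)$ is the result of $-1/k$ surgery on $T_{a,b}$. Its $d$-invariant is zero \cite{niwu} and its Casson invariant is $\lambda = -k(a^2-1)(b^2-1)/24$. Since $\sigma^{(p)}(T_{a,b}) = 8\lambda$ \cite{fs}, we get
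\[
r^{(p)}(T_{a,b}) = \frac{(a^2-1)(b^2-1)}{4ab}.
\]
The inequality follows by applying Theorem \ref{thm:bound} to $K$ and to $-K$. The equality holds because the average signature of $T_{a,b}$ is $-(a^2-1)(b^2-1)/(3ab)$ \cite{bool}.
\end{proof}

Averaging the signature bound gives this inequality with $1/2$ in place of $3/4$. The constant $3/4$ can not be improved, as equality holds for the trefoil.

\subsection{Five-stranded torus knots}

Taking $p=2$, we find that $B$ fails to be sharp even in the setting of \cite{lvc}, where only two torus knots are involved. We also find an infinite family in which Theorem \ref{thm:bound} is sharp and $B$ is not.

\begin{theorem}\label{thm:exact}
Let $m,n$ be positive integers with $m \ge 7n$.
\begin{itemize}
\item[(1)]{If $K = mT_{5,7} \, \# \, -nT_{5,11}$, then $B(K) = 12m-20n$, whereas $g_{st}(K) \ge 12m - 18n$.}
\item[(2)]{If $K = mT_{5,7} \, \# \, nT_{4,15} \, \# \, -nT_{5,11}$, then $B(K) = 12m+n$, whereas $g_4(K) = g_{st}(K) = 12m+3n$.}
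\end{itemize}
\end{theorem}

\subsection{Structure of the paper}

In \textsection \ref{sec:esw} we collect the results that we need on equivariant Seiberg--Witten--Floer cohomology and on branched covers. In \textsection \ref{sec:bri} we specialise to Brieskorn manifolds and prove Theorem \ref{thm:bound}. In \textsection \ref{sec:r7} we compute $r^{(7)}(T_{2,q})$. In \textsection \ref{sec:two} we estimate the signatures of sums of two-stranded torus knots and prove Theorems \ref{thm:main} and \ref{thm:five}. Finally, Theorem \ref{thm:exact} is proved in \textsection \ref{sec:fivestrand}.

\section{Equivariant Seiberg--Witten--Floer cohomology and branched covers}\label{sec:esw}

Fix a prime $p$ and set $G = \mathbb{Z}_p$. Floer homology and $d$-invariants are taken with coefficients in the field $\mathbb{F} = \mathbb{Z}_p$.

\subsection{Seiberg--Witten--Floer cohomology}

Let $Y$ be an oriented rational homology $3$-sphere with a spin$^c$-structure $\mathfrak{s}$. Let $HSW^*(Y,\mathfrak{s})$ be the $S^1$-equivariant cohomology of Manolescu's Floer homotopy type \cite{man}. This is a $\mathbb{Q}$-graded module over $\mathbb{F}[U]$, where $\deg(U) = 2$. It is isomorphic to the graded dual of the Heegaard Floer homology $HF^+(Y,\mathfrak{s})$ (see \cite{lima,klt} and the discussion in \cite[\textsection 2.1]{bh2}). Thus $d(Y,\mathfrak{s})$ is the least degree of an element of $HSW^*(Y,\mathfrak{s})$ which is not killed by any power of $U$. The $d$-invariant is additive under connected sum and changes sign under orientation reversal \cite{os1}.

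Let $\ell(Y,\mathfrak{s})$ be the least degree in which $HF^+(Y,\mathfrak{s})$ is non-zero. Clearly $\ell(Y,\mathfrak{s}) \le d(Y,\mathfrak{s})$.

\begin{lemma}\label{lem:ell}
The invariant $\ell$ is additive under connected sum.
\end{lemma}
\begin{proof}
The exact sequence
\[
HF^+_{i-1} \to \widehat{HF}_i \to HF^+_i \xrightarrow{\; U \;} HF^+_{i-2}
\]
shows that $\widehat{HF}_i = 0$ for $i < \ell$ and that $\widehat{HF}_\ell \cong HF^+_\ell$. So $\ell$ is also the least degree in which $\widehat{HF}$ is non-zero. The result now follows from the K\"unneth formula for $\widehat{HF}$ over a field \cite{os3}.
\end{proof}

\subsection{Equivariant delta invariants}

Suppose that $G$ acts smoothly on $Y$, preserving the orientation and $\mathfrak{s}$. We have $H^*_G = \mathbb{F}[Q]$ with $\deg(Q) = 1$ if $p=2$, and $H^*_G = \mathbb{F}[R,S]/(R^2)$ with $\deg(R) = 1$, $\deg(S) = 2$ if $p$ is odd. Set $c_j = Q^j$ in the first case and $c_j = S^j$ in the second.

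The equivariant Seiberg--Witten--Floer cohomology $HSW^*_G(Y,\mathfrak{s})$ of \cite{bh1} is a graded $H^*_G[U]$-module. By \cite[Theorem 3.2]{bh1} there is a spectral sequence
\begin{equation}\label{equ:ss}
E_2^{i,j} = H^i( G ; HSW^j(Y,\mathfrak{s}) ) \Longrightarrow HSW^{i+j}_G(Y,\mathfrak{s}).
\end{equation}
The localisation $U^{-1}HSW^*_G(Y,\mathfrak{s})$ is a free $H^*_G[U,U^{-1}]$-module on one generator $\mu$. For $j \ge 0$, the equivariant delta invariant is
\[
\delta_j(Y,\mathfrak{s}) = \frac{i - \deg(c_j)}{2},
\]
where $i$ is the least degree of a class in $HSW^*_G(Y,\mathfrak{s})$ whose localisation has the form $c_j U^k \mu$, up to terms whose coefficients in $H^*_G$ have degree greater than $\deg(c_j)$ (see \cite[\textsection 3]{bh1}, \cite[\textsection 2.2]{bh2}).

\begin{lemma}\label{lem:lower}
For all $j \ge 0$ we have $2\delta_j(Y,\mathfrak{s}) \ge \ell(Y,\mathfrak{s}) - \deg(c_j)$.
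\end{lemma}
\begin{proof}
By (\ref{equ:ss}), $HSW^i_G(Y,\mathfrak{s}) = 0$ for $i < \ell(Y,\mathfrak{s})$.
\end{proof}

We will use two further properties of these invariants. The first is a special case of the equivariant Fr{\o}yshov inequality.

\begin{proposition}[{\cite[Theorem 5.3]{bh1}}]\label{prop:froy}
Let $W$ be a smooth, compact, connected, oriented $4$-manifold with $b_1(W) = 0$ and $\partial W = -Y_1 \sqcup Y_2$, where $Y_1,Y_2$ are rational homology spheres. Let $G$ act smoothly on $W$, preserving the orientation, each boundary component and a spin$^c$-structure $\mathfrak{s}$. Suppose that $H^2(W;\mathbb{R})^G = 0$ and let $j$ be the integer such that $\deg(c_j) = b_+(W)$. Then
\[
\delta_j( Y_1 , \mathfrak{s}|_{Y_1} ) + \frac{c_1(\mathfrak{s})^2 - \sigma(W)}{8} \le \delta_0( Y_2 , \mathfrak{s}|_{Y_2} ).
\]
\end{proposition}

The general statement in \cite{bh1} involves the Euler class in $H^*_G$ of an invariant maximal positive definite subspace of $H^2(W;\mathbb{R})$. Under our hypothesis this subspace is a sum of non-trivial irreducible representations, so its Euler class is a non-zero multiple of $c_j$.

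The second property concerns equivariant connected sums, formed at fixed points of the actions.

\begin{proposition}[{\cite[Proposition 3.1]{bar}}]\label{prop:sum}
For an equivariant connected sum we have
\[
\delta_0( Y_1 \# Y_2 , \mathfrak{s}_1 \# \mathfrak{s}_2 ) \le \delta_0(Y_1,\mathfrak{s}_1) + \delta_0(Y_2,\mathfrak{s}_2).
\]
\end{proposition}

\subsection{Cyclic branched covers}

For any knot $K$, the cover $\Sigma_p(K)$ has the $\mathbb{Z}_p$-homology of $S^3$ \cite{cg}. So for $p=2$ it has only one spin structure. For odd $p$, the number of spin structures is a power of $2$ and hence at least one of them is $G$-invariant. It is unique, because $H^1(\Sigma_p(K);\mathbb{Z}_2)^G = H^1(S^3;\mathbb{Z}_2) = 0$ by transfer. This is the spin structure $\mathfrak{s}_0$, and from now on we omit it from the notation. Note that $\Sigma_p(K_1 \# K_2)$ is the equivariant connected sum of $\Sigma_p(K_1)$ and $\Sigma_p(K_2)$.

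The following lemma is standard.

\begin{lemma}\label{lem:cover}
Let $F \subset S^3 \times [0,1]$ be a smooth, connected, oriented cobordism of genus $g$ from a knot $K$ to a knot $L$. Let $X$ be the $p$-fold cyclic cover of $S^3 \times [0,1]$ branched over $F$, so that $\partial X = -\Sigma_p(K) \sqcup \Sigma_p(L)$. Then:
\begin{itemize}
\item[(1)]{$b_1(X) = 0$, $b_2(X) = 2(p-1)g$ and $H^2(X;\mathbb{R})^G = 0$.}
\item[(2)]{$\sigma(X) = \sigma^{(p)}(L) - \sigma^{(p)}(K)$.}
\item[(3)]{$X$ has a $G$-invariant spin structure.}
\end{itemize}
\end{lemma}
\begin{proof}
We have $H_1(X;\mathbb{Z}_p) = 0$ by the argument of \cite{cg}. Then $b_3(X) = 1$, and $\chi(X) = -(p-1)\chi(F) = 2(p-1)g$ gives the value of $b_2(X)$. The invariant cohomology is that of $S^3 \times [0,1]$. This proves (1).

The $p$-fold cover of $B^4$ branched over any connected oriented surface bounding $K$ has signature $\sigma^{(p)}(K)$ \cite{vir}. So (2) follows from Novikov additivity.

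The class $w_2(X)$ is $(p-1)$ times the Poincar\'e dual of the preimage of $F$. This preimage is null-homologous relative to the boundary, since $F$ together with Seifert surfaces for $K$ and $L$ bounds an oriented $3$-manifold which lifts to $X$. Hence $X$ is spin, and an invariant spin structure exists for the same reason as on $\Sigma_p(K)$.
\end{proof}

\section{Brieskorn manifolds and the genus bound}\label{sec:bri}

\subsection{Floer homology of $-\Sigma(a,b,p)$}

Let $a,b > 1$ be coprime. Then $\Sigma_p(T_{a,b})$ is the Brieskorn manifold $\Sigma(a,b,p)$, oriented as the link of the singularity $x^a + y^b + z^p = 0$. Let $M = \operatorname{lcm}(a,b,p)$. Grade the ring
\[
\mathcal{R} = \mathbb{C}[x,y,z]/(x^a + y^b + z^p)
\]
by giving $x,y,z$ the degrees $M/a$, $M/b$, $M/p$, and set $N = M - M/a - M/b - M/p$. For $m,n \ge 0$ define
\[
\Delta(m) = \dim \mathcal{R}_m - \dim \mathcal{R}_{N-m}, \qquad \tau(n) = \sum_{m=0}^{n-1} \Delta(m), \qquad h(a,b,p) = -\min_{n \ge 0} \tau(n).
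\]
Observe that $\Delta(m) \ge 0$ for $m > N$. When $p$ does not divide $ab$, this is the description of N\'emethi's $\tau$ function given by Can--Karakurt \cite{caka}.

\begin{proposition}\label{prop:hf}
We have $\ell(-\Sigma(a,b,p)) = d(-\Sigma(a,b,p))$ and
\begin{equation}\label{equ:rh}
r^{(p)}(T_{a,b}) = \frac{(a-1)(b-1)}{2} - \frac{2h(a,b,p)}{p-1}.
\end{equation}
\end{proposition}
\begin{proof}
Set $Y = \Sigma(a,b,p)$. The Milnor fibre of the singularity is simply connected and has $c_1 = 0$. So its canonical spin$^c$-structure comes from its unique spin structure, which is $G$-invariant. It follows that $\mathfrak{s}_0$ induces the canonical spin$^c$-structure of the link $Y$.

The manifold $Y$ is a Seifert rational homology sphere. It bounds a negative definite star-shaped plumbing, namely a resolution of the singularity. Let $s$ be the number of vertices and $\mathcal{K}$ the canonical class. Let $e_0$ be the weight of the central vertex and let $(\alpha_i,\omega_i)$ be the normalised Seifert invariants. By \cite{os2} and \cite[Theorem 8.3 and \textsection 11]{nem}, $HF^+(-Y)$ is the module associated to the graded root of the function with value $0$ at $0$ and increments
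\begin{equation}\label{equ:incr}
1 - me_0 - \sum_i \left\lceil \frac{m\omega_i}{\alpha_i} \right\rceil , \qquad m \ge 0,
\end{equation}
with degrees shifted by $-(\mathcal{K}^2+s)/4$. This holds over $\mathbb{Z}$ and the groups are free, so it holds over $\mathbb{F}$.

By Pinkham \cite{pin}, $\mathcal{R}_m = H^0(\mathbb{CP}^1 , D_m)$ for a divisor $D_m$ whose Euler characteristic is (\ref{equ:incr}). Since $\mathcal{R}$ is Gorenstein with $a$-invariant $N$, the group $H^1(\mathbb{CP}^1,D_m)$ is dual to $\mathcal{R}_{N-m}$ \cite{wat}. Hence (\ref{equ:incr}) equals $\Delta(m)$.

In the module of a graded root the infinite tower begins in the lowest degree, which is $2\min \tau$ before the shift. Therefore
\[
\ell(-Y) = d(-Y) = -2h(a,b,p) - \frac{\mathcal{K}^2+s}{4}.
\]

The Milnor fibre has second Betti number $b_2 = (a-1)(b-1)(p-1)$. Its signature is $\sigma = \sigma^{(p)}(T_{a,b})$, because it is a $p$-fold cover of $B^4$ branched over a surface bounding $T_{a,b}$. If $p_g$ denotes the geometric genus, then the formulas of Laufer and Durfee \cite{lau,dur} give $b_2 = 12p_g + \mathcal{K}^2 + s$ and $\sigma = 4p_g - b_2$. Hence $\mathcal{K}^2 + s = -2b_2 - 3\sigma$ and
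\[
d(Y) = 2h(a,b,p) - \frac{b_2}{2} - \frac{3\sigma}{4}.
\]
Substituting this into (\ref{equ:r}) gives (\ref{equ:rh}).
\end{proof}

\subsection{Delta invariants of connected sums}

\begin{proposition}\label{prop:delta}
Let $K$ be a connected sum of positive torus knots and let $Y = -\Sigma_p(K)$.
\begin{itemize}
\item[(1)]{$2\delta_j(Y) \ge d(Y) - \deg(c_j)$ for all $j \ge 0$.}
\item[(2)]{If $p$ does not divide $ab$ for any summand $T_{a,b}$ of $K$, then $2\delta_0(Y) = d(Y)$.}
\end{itemize}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:hf} and Lemma \ref{lem:ell} we have $\ell(Y) = d(Y)$. So (1) follows from Lemma \ref{lem:lower}.

For (2) it remains to show that $2\delta_0(Y) \le d(Y)$. By Proposition \ref{prop:sum} and the additivity of $d$, we may assume that $K = T_{a,b}$. This case is contained in \cite[Proposition 3.6]{bh2}, and we recall the argument. Since $p$ does not divide $ab$, the covering action is part of the Seifert circle action. Hence $G$ acts trivially on $HSW^*(Y)$. Choose a class of degree $d = d(Y)$ in $HSW^*(Y)$ which is not killed by any power of $U$. It lies in the term $E_2^{0,d}$ of (\ref{equ:ss}). All rows below the $d$-th row are zero, so it survives and lifts to a class in $HSW^d_G(Y)$. After rescaling, the localisation of this lift is $U^k \mu$ for some $k$, up to terms with coefficients of positive degree in $H^*_G$. Thus $2\delta_0(Y) \le d$.
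\end{proof}

\subsection{The genus bound}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $g = g_4(K \# -L)$. There is a connected cobordism of genus $g$ from $K$ to $L$. Let $X$ be its branched cover, as in Lemma \ref{lem:cover}, and set $W = -X$. Then $\partial W = -Y_1 \sqcup Y_2$, where $Y_1 = -\Sigma_p(K)$ and $Y_2 = -\Sigma_p(L)$. Furthermore
\[
\sigma(W) = \sigma^{(p)}(K) - \sigma^{(p)}(L), \qquad b_+(W) = (p-1)g + \frac{\sigma(W)}{2}.
\]
An invariant spin structure on $W$ restricts to $\mathfrak{s}_0$ on each boundary component. Applying Proposition \ref{prop:froy} to it, we get
\[
2\delta_j(Y_1) - \frac{\sigma(W)}{4} \le 2\delta_0(Y_2),
\]
where $\deg(c_j) = b_+(W)$. We use part (1) of Proposition \ref{prop:delta} on the left and part (2) on the right to obtain
\[
d(Y_1) - b_+(W) - \frac{\sigma(W)}{4} \le d(Y_2).
\]
That is,
\[
-d(\Sigma_p(K)) - (p-1)g - \frac{3}{4}\left( \sigma^{(p)}(K) - \sigma^{(p)}(L) \right) \le -d(\Sigma_p(L)),
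\]
which says that $r^{(p)}(K) - r^{(p)}(L) \le g$. The knots $nK$ and $nL$ satisfy the same hypotheses and $r^{(p)}$ is additive, so the bound also holds for $g_{st}$. Lastly, $g_{st} \le g_4$ by subadditivity.
\end{proof}

\section{Computation of $r^{(7)}(T_{2,q})$}\label{sec:r7}

In this section all congruences are modulo $14$. We write $[P]$ for $1$ if the statement $P$ is true and $0$ otherwise.

\begin{proposition}\label{prop:r7}
Let $q \ge 1$ be coprime to $14$. Then
\[
r^{(7)}(T_{2,q}) = \frac{q-1}{2} - \frac{1}{3}\left( \left\lfloor \frac{q}{7} \right\rfloor + \left\lfloor \frac{q+1}{14} \right\rfloor \right).
\]
\end{proposition}
\begin{proof}
For $q=1$ the knot is trivial and both sides are zero, so assume $q \ge 3$. By (\ref{equ:rh}), we must show that $h(2,q,7) = \lfloor q/7 \rfloor + \lfloor (q+1)/14 \rfloor$.

The generators $x,y,z$ of $\mathcal{R}$ have degrees $7q, 14, 2q$ and $N = 5q-14$. In degrees less than $7q$, the monomials $y^i z^j$ form a basis of $\mathcal{R}$. Hence for $m \ge 0$ we have
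\begin{align*}
\dim \mathcal{R}_{N-m} &= [m \equiv q, \; m < q] + [m \equiv 3q, \; m < 3q] + [m \equiv 5q, \; m < 5q], \\
\dim \mathcal{R}_m &\ge [m \equiv 0] + [m \equiv 2q, \; m \ge 2q],
\end{align*}
with equality in the second line for $m < 4q$. We compare $\Delta$ with the periodic function
\[
\Delta_0(m) = [m \equiv 0] + [m \equiv 2q] - [m \equiv 3q] - [m \equiv 5q].
\]
For $0 \le m < 3q$ we have
\[
\Delta(m) = \Delta_0(m) - [m \equiv 2q, \; m < 2q] - [m \equiv q, \; m < q],
\]
and for $m \ge 3q$ we have $\Delta(m) \ge \Delta_0(m)$. Let $\tau_0(n) = \sum_{m=0}^{n-1} \Delta_0(m)$, which has period $14$, and let $c = \lfloor q/7 \rfloor + \lfloor q/14 \rfloor$. It follows that $\tau(n) \ge \tau_0(n) - c$ for all $n \ge 0$, with equality when $\max\{0,2q-13\} \le n \le 3q$.

The function $\tau_0$ has minimum $-1$ if the residues of $3q$ and $5q$ are both smaller than that of $2q$, and otherwise it has minimum $0$. The residues are as follows.
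\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
q & 1 & 3 & 5 & 9 & 11 & 13 \\
\hline
2q & 2 & 6 & 10 & 4 & 8 & 12 \\
3q & 3 & 9 & 1 & 13 & 5 & 11 \\
5q & 5 & 1 & 11 & 3 & 13 & 9 \\
\hline
\end{array}
\]
Thus $\min \tau_0 = -[q \equiv 13]$. This minimum is attained in the range where $\tau = \tau_0 - c$. Indeed, for $q \ge 5$ the range contains $14$ consecutive integers, and for $q = 3$ the minimum is attained at $n=0$. Therefore
\[
h(2,q,7) = c + [q \equiv 13] = \left\lfloor \frac{q}{7} \right\rfloor + \left\lfloor \frac{q+1}{14} \right\rfloor. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rj}
We have $r^{(7)}(J_k) = 1/3$ for all $k \ge 0$, and $r^{(7)}(J) = 4/3$.
\end{corollary}
\begin{proof}
Set $h(q) = \lfloor q/7 \rfloor + \lfloor (q+1)/14 \rfloor$. For $q = 14k+3$, $14k+11$, $14k+1$, $14k+13$, the values of $h(q)$ are $3k$, $3k+1$, $3k$, $3k+2$. The terms $(q-1)/2$ cancel in $J_k$, so $r^{(7)}(J_k) = 1/3$. For $q = 19, 39, 13, 15, 29$ the values of $h(q)$ are $3,7,2,3,6$. Hence
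\[
r^{(7)}(J) = (9+19-6-7-14) - \frac{1}{3}(3+7-2-3-6) = \frac{4}{3}. \qedhere
\]
\end{proof}

\section{Two-stranded torus knots}\label{sec:two}

\subsection{Signatures}

For a knot $K$ and an irrational number $\alpha \in (0,1/2)$, set $s_\alpha(K) = -\sigma_K(e^{2\pi i \alpha})/2$. The signature is a step function which is invariant under complex conjugation, so the signature term in $B(K)$ equals $\sup_\alpha |s_\alpha(K)|$. By \cite{lit}, for a torus knot we have
\begin{equation}\label{equ:lit}
s_\alpha(T_{a,b}) = \frac{(a-1)(b-1)}{2} - \nu(\alpha) - \nu(1-\alpha),
\end{equation}
where $\nu(\alpha)$ is the number of pairs of positive integers $(i,j)$ with $i/a + j/b < \alpha$. In particular,
\begin{equation}\label{equ:sig2}
s_\alpha(T_{2,q}) = \left\lfloor q\alpha + \tfrac{1}{2} \right\rfloor.
\end{equation}

Fix an irrational $\alpha \in (0,1/2)$ and set $\theta = 14\alpha$. Then $s_\alpha(J_k) = \Phi(k\theta)$, where
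\[
\Phi(x) = \left\lfloor x + 3\alpha + \tfrac12 \right\rfloor + \left\lfloor x + 11\alpha + \tfrac12 \right\rfloor - \left\lfloor x + \alpha + \tfrac12 \right\rfloor - \left\lfloor x + 13\alpha + \tfrac12 \right\rfloor .
\]
The function $\Phi$ has period $1$, mean zero and total variation at most $4$ over a period. Also $|\Phi| \le 1$, because the arguments of the first two terms have the same sum as those of the last two. We need to estimate the partial sums
\[
E_n = \sum_{k=0}^{n-1} s_\alpha(J_k).
\]

\begin{lemma}\label{lem:en}
Let $j/m$ be a fraction in lowest terms with $m \ge 1$ and $|\theta - j/m| < 1/m^2$, and let $n \ge 1$.
\begin{itemize}
\item[(1)]{We have $|E_n| \le 4n/m + m$.}
\item[(2)]{If in addition $|\theta - j/m| \le 1/(14nm)$, then $|E_n| \le m$.}
\end{itemize}
\end{lemma}
\begin{proof}
The Denjoy--Koksma inequality \cite[VI.3.1]{her} says that the sum of any $m$ consecutive terms $\Phi(k\theta)$ is bounded in absolute value by the total variation of $\Phi$. Dividing $E_n$ into blocks of length $m$ and a remainder gives (1).

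For (2), let $\alpha_0 = j/(14m)$ and let $\epsilon = \pm 1$ be the sign of $\alpha - \alpha_0$. For an integer $q > 0$ define
\[
u_q = \begin{cases} \lfloor q\alpha_0 + \frac12 \rfloor & \text{if } \epsilon = 1, \\ \lceil q\alpha_0 + \frac12 \rceil - 1 & \text{if } \epsilon = -1. \end{cases}
\]
The number $q\alpha_0 + \frac12$ is an integer multiple of $1/(14m)$, and $|q\alpha - q\alpha_0| < 1/(14m)$ for $0 < q < 14n$. Hence $\lfloor q\alpha + \frac12 \rfloor = u_q$ for such $q$. So for $0 \le k < n$, $s_\alpha(J_k)$ is equal to
\[
f_k = u_{14k+3} + u_{14k+11} - u_{14k+1} - u_{14k+13}.
\]
Since $u_{q+14m} = u_q + j$, the sequence $f_k$ has period $m$. As $|\Phi| \le 1$, it suffices to show that $f_0 + \cdots + f_{m-1} = 0$.

For $0 < q < 14m$, one checks directly that $u_q + u_{14m-q}$ equals $j + \epsilon$ if $q\alpha_0 + \frac12 \in \mathbb{Z}$, and equals $j$ otherwise. The involution $q \mapsto 14m-q$ exchanges the classes $3$ and $11$ modulo $14$, and also the classes $1$ and $13$. Therefore
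\[
f_0 + \cdots + f_{m-1} = \epsilon( n_3 - n_1 ),
\]
where $n_r$ is the number of $q \in \mathbb{Z}/14m$ with $q \equiv r \pmod{14}$ and $qj \equiv 7m \pmod{14m}$. Choose a unit $v \in \mathbb{Z}/14m$ with $v \equiv 3 \pmod{14}$. Since $v$ is odd, multiplication by $v$ fixes $7m$. So it gives a bijection between the sets counted by $n_1$ and $n_3$.
\end{proof}

\begin{remark}
Part (2) is where the particular form of $J_k$ is used. The residues $\{3,11\}$ and $\{1,13\}$ are each symmetric under $q \mapsto -q$, and so the signatures cancel at every rational angle as well as at every irrational one. By Corollary \ref{cor:rj}, there is no such cancellation in $r^{(7)}$.
\end{remark}

\begin{proposition}\label{prop:harm}
There is a constant $C$, independent of $\alpha$ and $n$, such that
\[
\left| \sum_{k=0}^{n-1} \frac{s_\alpha(J_k)}{k+1} \right| \le C.
\]
\end{proposition}
\begin{proof}
Summation by parts gives
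\[
\sum_{k=0}^{n-1} \frac{s_\alpha(J_k)}{k+1} = \frac{E_n}{n} + \sum_{l=1}^{n-1} \frac{E_l}{l(l+1)}.
\]
Since $|E_n| \le n$, it is enough to bound $\sum_{l \ge 1} |E_l|/l^2$ independently of $\alpha$.

Let $j_i/m_i$ be the continued fraction convergents of $\theta$. Thus $1 = m_0 \le m_1 < m_2 < \cdots$, and
\[
\left| \theta - \frac{j_i}{m_i} \right| < \frac{1}{m_i m_{i+1}}, \qquad m_i \ge 2^{(i-1)/2}.
\]
Every $l \ge 1$ satisfies $m_i^2 \le l < m_{i+1}^2$ for exactly one $i$. Fix $i$ and write $m = m_i$, $m' = m_{i+1}$. For $l$ in this range, Lemma \ref{lem:en} gives the following estimates.
\begin{itemize}
\item[(a)]{If $l \le m'/14$, then $|E_l| \le m \le \sqrt{l}$, by part (2).}
\item[(b)]{If $m'/14 < l \le mm'$, then $|E_l| \le 4l/m + \sqrt{l}$, by part (1) for $j_i/m_i$.}
\item[(c)]{If $l > mm'$, then $|E_l| \le 4l/m' + m'$, by part (1) for $j_{i+1}/m_{i+1}$.}
\end{itemize}
Summed over all $i$, the terms $\sqrt{l}$ contribute at most $\sum_l l^{-3/2} < 3$. The remaining contribution of (b) is at most
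\[
\frac{4}{m} \sum_{m'/14 < l \le mm'} \frac{1}{l} \le \frac{4}{m}\left( 1 + \log(14m) \right).
\]
The contribution of (c) is at most
\[
\frac{4}{m'} \sum_{mm' < l < (m')^2} \frac{1}{l} + m' \sum_{l > mm'} \frac{1}{l^2} \le \frac{4}{m'} \log\left( \frac{m'}{m} \right) + \frac{1}{m} \le \frac{5}{m}.
\]
Altogether,
\[
\sum_{l \ge 1} \frac{|E_l|}{l^2} \le 3 + \sum_{i \ge 0} \frac{9 + 4\log(14m_i)}{m_i}.
\]
The summand is a decreasing function of $m_i$ and $m_i \ge 2^{(i-1)/2}$. So the right hand side is bounded by an absolute constant.
\end{proof}

\subsection{The stable genus}

For upper bounds we use the fact that $T_{2,q} \# T_{2,q'}$ and $T_{2,q+q'}$ are related by one oriented saddle move. To see this, take the Seifert surface of $T_{2,q+q'}$ consisting of two discs joined by $q+q'$ bands, and cut one disc along an arc which separates the first $q$ bands from the others.

\begin{proof}[Proof of Theorem \ref{thm:main}]
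The knot $K_n$ is alternating, so $B(K_n) = \sup_\alpha |s_\alpha(K_n)|$. This is at most $C \, n!$ by Proposition \ref{prop:harm}.

Every summand of $K_n$ has the form $\pm T_{2,q}$ with $q$ coprime to $14$. So Theorem \ref{thm:bound} applies with $p=7$, and Corollary \ref{cor:rj} gives
\[
g_{st}(K_n) \ge r^{(7)}(K_n) = \frac{1}{3} \, n! \, H_n.
\]
Each of $T_{2,14k+3} \# T_{2,14k+11}$ and $T_{2,14k+1} \# T_{2,14k+13}$ is one saddle move away from $T_{2,28k+14}$. Hence $g_4(J_k) \le 1$ and $g_{st}(K_n) \le n! \, H_n$. The last assertion follows since $H_n \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Theorem \ref{thm:bound} and Corollary \ref{cor:rj} give $g_{st}(J) \ge 4/3$, and hence $g_4(J) \ge 2$. On the other hand, $T_{2,19} \# T_{2,39}$ is one saddle move away from $T_{2,58}$. The knot $T_{2,13} \# T_{2,15} \# T_{2,29}$ is two saddle moves away from $T_{2,57}$, and hence three away from $T_{2,58}$. These four moves give a cobordism of genus $2$, so $g_4(J) = 2$.

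Since $J$ is alternating, it remains to show that $\sup_\alpha |s_\alpha(J)| = 1$. By (\ref{equ:sig2}), a summand $\pm T_{2,q}$ contributes a jump of $\pm 1$ at each point $j/(2q) \in (0,1/2)$ with $j$ odd. The six jumps of $-T_{2,13}$ and the jump of $-T_{2,15}$ at $1/6$ cancel against jumps of $T_{2,39}$. This leaves $41$ jumps, at distinct points. Listing them in increasing order of $\alpha$, and recording $\pm q$ for a jump coming from $\pm T_{2,q}$, we get
\begin{align*}
&(39,-29), (19,-15), (-29,39), (19,-29), (39,-15), (-29,19), (39,-29), \\
&(19,-29), (39,-29), (-15,19), (39,-29), (19,-29), (39,-15), (39,-29), \\
&(19,-29), (-15,39), (19,-29), (39,-29), (-15,19), (39,-29), 39.
\end{align*}
The two jumps in each bracket have opposite signs. So $s_\alpha(J)$ takes only the values $0$ and $\pm 1$, and it equals $1$ near $\alpha = 1/2$.
\end{proof}

\section{Five-stranded torus knots}\label{sec:fivestrand}

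\begin{lemma}\label{lem:r2}
We have $r^{(2)}(T_{5,7}) = 12$, $r^{(2)}(T_{4,15}) = 21$ and $r^{(2)}(T_{5,11}) = 18$.
\end{lemma}
\begin{proof}
In each case $\Delta$ takes only the values $0, \pm 1$ on $[0,N]$. The following table lists the points of $[0,N]$ at which it is non-zero, together with the resulting value of $h = h(a,b,2)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
(a,b) & \text{degrees of } x,y,z & N & \Delta = 1 & \Delta = -1 & h \\
\hline
(5,7) & 14, 10, 35 & 11 & 0, 10 & 1, 11 & 0 \\
(4,15) & 15, 4, 30 & 11 & 0,4,8 & 3,7,11 & 0 \\
(5,11) & 22, 10, 55 & 23 & 0,10,20,22 & 1,3,13,23 & 1 \\
\hline
\end{array}
\]
The three knots have genus $12$, $21$ and $20$, so the result follows from (\ref{equ:rh}).
\end{proof}

The next lemma is an instance of Baader's scissor equivalence \cite{baa}; see also \cite{fp}.

\begin{lemma}\label{lem:cob}
There is a cobordism of genus $3$ between $T_{4,15}$ and $T_{5,11}$.
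\end{lemma}
\begin{proof}
Consider the curves $y^5 + (x^3+ty)^4 = 0$. For $t=0$, the link of the singularity at the origin is $T_{5,12}$. For $t \neq 0$, we may use $x$ and $w = x^3+ty$ as coordinates. The equation becomes $w^4 + t^{-5}(w-x^3)^5 = 0$, whose principal part is $w^4 - t^{-5}x^{15}$, so the link is $T_{4,15}$. Take $t$ small, perturb the curve slightly to make it smooth, and remove a small ball about the origin. We obtain a cobordism between $T_{4,15}$ and $T_{5,12}$ whose genus is the difference $22 - 21 = 1$ of the genera of the Milnor fibres. Removing four crossings from the standard braid for $T_{5,12}$ gives a further cobordism of genus $2$ to $T_{5,11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $K = mT_{5,7} \# -nT_{5,11}$ and $K' = K \# nT_{4,15}$. Since $5 \cdot 11$ is odd, Theorem \ref{thm:bound} applies to both knots with $p=2$. By Lemma \ref{lem:r2} it gives
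\[
g_{st}(K) \ge 12m - 18n, \qquad g_{st}(K') \ge 12m + 3n.
\]
Lemma \ref{lem:cob} gives $g_4(K') \le 12m+3n$, so $g_4(K') = g_{st}(K') = 12m+3n$.

It remains to compute $B$. We start with the signatures. A positive torus knot of genus $g$ satisfies $0 \le s_\alpha \le g$, the first inequality holding because it can be unknotted by changing positive crossings. For $T_{5,7}$ we can say more. The three smallest values of $i/5+j/7$ are $12/35$, $17/35$ and $19/35$. If $\alpha < 12/35$, then $\nu(1-\alpha) \ge 3$. If $12/35 < \alpha < 1/2$, then $\nu(\alpha) \ge 1$ and $\nu(1-\alpha) \ge 2$. So (\ref{equ:lit}) shows that $s_\alpha(T_{5,7}) \le 9$. Therefore
\[
-20n \le s_\alpha(K) \le 9m, \qquad -20n \le s_\alpha(K') \le 9m + 21n.
\]
Since $m \ge 7n$, these give $|s_\alpha(K)| \le 12m-20n$ and $|s_\alpha(K')| \le 12m+n$.

Next we consider Upsilon. The recursion $\Upsilon_{T_{a,a+b}} = \Upsilon_{T_{a,b}} + \Upsilon_{T_{a,a+1}}$ of Feller--Krcatovich \cite{fk} gives $\Upsilon_{T_{5,7}} = \Upsilon_{T_{2,5}} + \Upsilon_{T_{5,6}}$ and $\Upsilon_{T_{5,11}} = 2\Upsilon_{T_{5,6}}$. Hence
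\[
\Upsilon_K = m\Upsilon_{T_{2,5}} + (m-2n)\Upsilon_{T_{5,6}}, \qquad \Upsilon_{K'} = \Upsilon_K + n\Upsilon_{T_{4,15}}.
\]
All coefficients here are positive. A positive torus knot of genus $g$ satisfies $|\Upsilon(t)| \le gt$ on $[0,1]$, and $\Upsilon(t) = -gt$ for small $t$ \cite{oss}. So the supremum of $|\Upsilon_K(t)|/t$ is $2m + 10(m-2n) = 12m-20n$, and that of $|\Upsilon_{K'}(t)|/t$ is $12m+n$. These are the stated values of $B(K)$ and $B(K')$.
\end{proof}

\end{document}
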